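\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Ku}{K_{\rm u}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\Em}{\mathbf{E}}
\newcommand{\Pm}{\mathbf{P}}

\begin{document}
\title{A Short Achievability Proof for Cache-aided Multiuser Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In cache-aided Multiuser Private Information Retrieval (MuPIR), several users with caches download messages from $N$ replicated databases, none of which may learn anything about the demands. For two messages and two users, Zhang, Wan, Sun, Ji and Caire established an achievable memory-load trade-off through two interference alignment constructions. We give a short proof of their theorem for every $N\ge2$, with the same binary alphabet and the same message lengths. The proof is a single reduction that makes any caching scheme with linear delivery private. The delivery matrices are hidden by a one-time pad, and the download that cancels the pad also carries additional message bits. Applied to two classical caching schemes on two-bit messages, the reduction gives both non-trivial corner points. It needs no alignment conditions, no rank conditions and no case analysis over the demands.
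\end{abstract}

\section{Introduction}
Private information retrieval (PIR), due to Chor \emph{et al.}~\cite{chor}, lets a user obtain one of $K$ messages from $N$ databases (DBs) without revealing its choice to any one of them. Sun and Jafar determined the least possible download~\cite{sj}. In coded caching, due to Maddah-Ali and Niesen (MAN)~\cite{man}, a server that knows the demands of $\Ku$ users exploits their caches to shorten a common broadcast.

The cache-aided MuPIR problem of Zhang, Wan, Sun, Ji and Caire~\cite{zhang} joins the two settings. Their main result \cite[Theorem~1]{zhang} is an achievable trade-off for $K=\Ku=2$ with two non-trivial corner points, obtained by cache-aided interference alignment (CIA). Each point has its own construction. In each construction the coefficients of the answers must satisfy alignment and full-rank conditions that change with the demands, and must also be randomized so as to hide the demands. The same authors later extended the second construction to any number of users~\cite{zhang2}, still using alignment and rank arguments. Vaidya and Rajan~\cite{vr} built MuPIR schemes from placement delivery arrays, at a somewhat higher load. Rajput and Rajan~\cite{rr} studied small caches in a variant where the DBs do not know which user holds which cache. We know of no other proof of the full trade-off.

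This paper proves the theorem by treating privacy and caching separately. First, we show how to make an arbitrary caching scheme with linear delivery private. We start from the additive query pad of \cite{chor}, in the $N$-database form of Shah, Rashmi and Ramchandran~\cite{srr}, where the answer of one DB serves only to cancel the pad. We let that answer carry an uncached tail of every message, masked by a function of the same message alone. A user who has decoded the rest of its message can then remove the mask. Second, we apply this reduction to two schemes of~\cite{man}, each of which is checked in two lines. The proof of the theorem relies on no outside result.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:proof} contains the construction. Section~\ref{sec:disc} compares it with the earlier ones, and Section~\ref{sec:concl} concludes.

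\paragraph*{Notation Convention}
We write $[n]=\{1,\ldots,n\}$ and $A_{1:n}=(A_1,\ldots,A_n)$. Bit strings are column vectors, and all vectors and matrices are over $\F$.

\section{Problem Formulation}
\label{sec:model}
We use the model of~\cite{zhang}. Each of $N\ge2$ non-colluding DBs holds the independent, uniformly distributed messages $W_1,\ldots,W_K\in\F^L$. In the \emph{cache placement phase}, user $u\in[\Ku]$ stores a function $Z_u$ of the messages with at most $ML$ bits. The DBs know the caches. In the \emph{private delivery phase}, user $u$ wants $W_{\theta_u}$. The demand vector $\bth=(\theta_1,\ldots,\theta_{\Ku})$ has an arbitrary distribution and is independent of the messages. From $\bth$ and their own randomness, the users jointly form queries $Q_1,\ldots,Q_N$. DB $n$ receives $Q_n$ only and broadcasts an answer $A_n$, which is a function of $Q_n$ and $W_{1:K}$. The requirements are
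\begin{align}
H(W_{\theta_u}\mid Q_{1:N},A_{1:N},Z_u)&=0 &&\text{for every $u$ and every value of $\bth$},\label{eq:dec}\\
I(\bth;Q_n,A_n,W_{1:K},Z_{1:\Ku})&=0 &&\text{for every $n$}.\label{eq:priv}
\end{align}
If the answers contain $D$ bits in total, the \emph{load} is $R=D/L$ and the pair $(M,R)$ is \emph{achievable}. As usual, limits of such pairs also count as achievable, and $R^\star(M)$ is the least achievable load. Running schemes on disjoint parts of the messages with independent randomness preserves \eqref{eq:dec} and \eqref{eq:priv}. This \emph{memory sharing} makes the set of achievable pairs convex.

We also need caching schemes with no privacy constraint. An \emph{$(\ell,m,d)$ base scheme} acts on a library $w_1,\ldots,w_K\in\F^\ell$. Each user caches an $m$-bit function of the library. For each $\bth$ there is a $d$-bit broadcast $X$, which is a linear function of $w_{1:K}$, such that every user $u$ can compute $w_{\theta_u}$ from $\bth$, $X$ and its cache.

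\section{Main Results}
\label{sec:results}
Our aim is the following theorem.

\begin{theorem}[{\cite[Theorem 1]{zhang}}]
\label{thm:main}
For $K=\Ku=2$ and every $N\ge2$, the load
\begin{equation}
\label{eq:cia}
R_{\rm CIA}(M)=
\begin{cases}
2(1-M), & 0\le M\le\frac{N-1}{2N},\\[2pt]
\frac{(N+1)(3-2M)}{2N+1}, & \frac{N-1}{2N}\le M\le\frac{2(N-1)}{2N-1},\\[2pt]
\frac{(N+1)(2-M)}{2N}, & \frac{2(N-1)}{2N-1}\le M\le2
\end{cases}
\end{equation}
is achievable.
\end{theorem}
\begin{IEEEproof}
Evaluating each piece at its endpoints shows that the graph of \eqref{eq:cia} is the polygonal line through
\[
(0,2),\qquad \Big(\frac{N-1}{2N},\frac{N+1}{N}\Big),\qquad
\Big(\frac{2(N-1)}{2N-1},\frac{N+1}{2N-1}\Big),\qquad (2,0).
\]
The first point is achieved by always broadcasting both messages, and the last by caching both. The middle two are derived from Theorem~\ref{thm:pad} in Section~\ref{sec:corners}. Memory sharing gives the rest of the line.
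\end{IEEEproof}

\begin{theorem}
\label{thm:pad}
For any $K$, $\Ku$ and $N\ge2$, every $(\ell,m,d)$ base scheme yields a MuPIR scheme with
\begin{equation}
\label{eq:param}
L=(N-1)\ell+d,\qquad ML=(N-1)m,\qquad D=(N-1+K)d.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:scheme}.
\end{IEEEproof}

\begin{remark}
The optimality corollaries of \cite{zhang} combine Theorem~\ref{thm:main} with known converse bounds. The one further property of the scheme that they use is that the placement at $M=\frac{2(N-1)}{2N-1}$ is uncoded. This holds here too.
\end{remark}

The next two corollaries are by-products and play no part in the proof of Theorem~\ref{thm:main}. For $K=2$, the first gives the memory-load pairs of the construction in~\cite{zhang2}.

\begin{corollary}
Let $t\in[\Ku-1]$ and $L_t=(N-1)\binom{\Ku}{t}+\binom{\Ku}{t+1}$. Then the pair
\[
M=\frac{K(N-1)}{L_t}\binom{\Ku-1}{t-1},\qquad R=\frac{N-1+K}{L_t}\binom{\Ku}{t+1}
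\]
is achievable.
\end{corollary}
\begin{IEEEproof}
The MAN scheme \cite{man} is a base scheme with $\ell=\binom{\Ku}{t}$, $m=K\binom{\Ku-1}{t-1}$ and $d=\binom{\Ku}{t+1}$. Substitute these values in \eqref{eq:param}.
\end{IEEEproof}

\begin{corollary}
If $\Ku\ge K\ge2$, then $R^\star(M)=K(1-M)$ for $0\le M\le\frac{N-1}{\Ku(N-1)+K(\Ku-1)}$.
\end{corollary}
\begin{IEEEproof}
For $\Ku\ge K$, Chen, Fan and Letaief \cite{cfl} give a base scheme with $m/\ell=1/\Ku$ and $d=K(\ell-m)$. By \eqref{eq:param}, it yields a MuPIR scheme at the right end of the interval with $KML+D=KL$. Memory sharing with $(0,K)$ covers the interval. Conversely, when $K$ users demand different messages, their caches and the answers determine the library for every value of the queries. Hence $KML+D\ge KL$.
\end{IEEEproof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:pad}: Description of the Padded Scheme}
\label{sec:proof}

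\subsection{Achievability of \eqref{eq:param}}
\label{sec:scheme}

\emph{1) Cache placement:} Split each message $W_k$ into a \emph{head} $U_k$, made of $N-1$ blocks of $\ell$ bits, and a \emph{tail} $V_k$ of $d$ bits. For $n\in[N-1]$, the $n$-th blocks of the $K$ heads form \emph{library $n$}. The users apply the base placement to each of these libraries. The tails are not cached.

\emph{2) Private delivery:} For $n\in[N-1]$, let $X_n$ be the base broadcast for library $n$ and demand vector $\bth$. It is linear in the heads, so
\[
X_n=\sum_{k=1}^K\Em_{n,k}U_k
\]
for some $d\times(N-1)\ell$ matrices $\Em_{n,k}$ determined by $\bth$. The users draw uniformly random matrices $\Pm_1,\ldots,\Pm_K$ of the same size, independently of one another and of $(\bth,W_{1:K})$. The queries and answers are
\begin{align}
Q_n&=(\Pm_k+\Em_{n,k})_{k\in[K]}, &
A_n&=\sum_{k=1}^K\big(V_k+(\Pm_k+\Em_{n,k})U_k\big),\quad n\in[N-1],\label{eq:An}\\
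Q_N&=(\Pm_k)_{k\in[K]}, &
A_N&=\big(V_k+\Pm_kU_k\big)_{k\in[K]}.\label{eq:AN}
\end{align}
Each DB can compute its answer from its own query and the messages.

\emph{Correctness:} For $n\in[N-1]$, subtracting all $K$ components of $A_N$ from $A_n$ leaves $X_n$. User $u$ can therefore run the base decoder on every library, which gives it the head $U_{\theta_u}$. It then subtracts $\Pm_{\theta_u}U_{\theta_u}$ from component $\theta_u$ of $A_N$ and obtains the tail $V_{\theta_u}$.

\emph{Privacy:} Given any value of $(\bth,W_{1:K})$, each query is a fixed translate of the uniform tuple $\Pm_{1:K}$, and so is uniform. Thus $Q_n$, $\bth$ and $W_{1:K}$ are mutually independent for each $n\in[N]$. Since $A_n$ and $Z_{1:\Ku}$ are functions of $(Q_n,W_{1:K})$, condition \eqref{eq:priv} follows.

\emph{Performance:} A message has $(N-1)\ell+d$ bits, a cache has $(N-1)m$ bits, and the answers have $(N-1)d+Kd$ bits in total.\footnote{The tails make each answer uniformly distributed. Hence $D$ also equals $\sum_nH(A_n)$, the expression used in \cite{zhang}.} This proves Theorem~\ref{thm:pad}.

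\subsection{Achievability of $\big(\frac{N-1}{2N},\frac{N+1}{N}\big)$ and $\big(\frac{2(N-1)}{2N-1},\frac{N+1}{2N-1}\big)$}
\label{sec:corners}
Let $K=\Ku=\ell=2$ and $w_k=(w_{k,1},w_{k,2})$. The following two base schemes are from~\cite{man}. The last column is computed from \eqref{eq:param}.
\begin{center}
\begin{tabular}{ccccc}
\toprule
 & Cache of user $u$ & Broadcast $X$ & $(\ell,m,d)$ & $(L,\,ML,\,D)$\\
\midrule
(a) & $w_{1,u}+w_{2,u}$ & $(w_{\theta_1,2},\,w_{\theta_2,1})$ & $(2,1,2)$ & $(2N,\ N-1,\ 2N+2)$\\
(b) & $(w_{1,u},\,w_{2,u})$ & $w_{\theta_1,2}+w_{\theta_2,1}$ & $(2,2,1)$ & $(2N-1,\ 2N-2,\ N+1)$\\
\bottomrule
\end{tabular}
\end{center}
In (a), user 1 receives $w_{\theta_1,2}$ directly. It also receives $w_{\theta_2,1}$, which is one summand of its cached bit, so it learns both summands, and $w_{\theta_1,1}$ is among them. In (b), user 1 has cached $w_{\theta_1,1}$ and $w_{\theta_2,1}$, and subtracts the latter from $X$ to get $w_{\theta_1,2}$. For user 2, exchange the two users and the two bit positions. Both rows are therefore base schemes. Dividing the last column by $L$ gives the two corner points, which completes the proof of Theorem~\ref{thm:main}.

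\begin{example}
\label{ex:small}
Take $N=2$ and base scheme (b). Write $W_1=(a_1,a_2,a_3)$ and $W_2=(b_1,b_2,b_3)$, with tails $a_3$ and $b_3$. User $u$ caches $(a_u,b_u)$. DB 2 receives four uniform bits $(p_1,p_2,q_1,q_2)$ and returns
\[
a_3+p_1a_1+p_2a_2\qquad\text{and}\qquad b_3+q_1b_1+q_2b_2.
\]
For $\bth=(1,2)$ the base broadcast is $a_2+b_1$. DB 1 thus receives $(p_1,p_2+1,q_1+1,q_2)$, which is again uniform, and returns
\[
a_3+p_1a_1+(p_2+1)a_2+b_3+(q_1+1)b_1+q_2b_2.
\]
The three answer bits add up to $a_2+b_1$. User 1 obtains $a_2$ and then unmasks $a_3$. User 2 obtains $b_1$ and then unmasks $b_3$. The resulting pair is $(M,R)=(\frac23,1)$.
\hfill$\lozenge$
\end{example}

\section{Discussion: Relation to Earlier Constructions}
\label{sec:disc}
Several ingredients of the scheme are known. If the tails are deleted and DB $N$ sends only the sum of its components, then \eqref{eq:An} and \eqref{eq:AN} become the PIR scheme of \cite{chor,srr}, applied to the linear functions $X_n$. Letting one DB send its terms separately while the others send sums is the answer format of \cite{zhang}, and it occurs earlier in single-user PIR \cite{sj2}. For two messages and the MAN placement, \cite{zhang2} already splits each message into blocks and uncached extra bits, with the same lengths as here. It also recovers some of the extra bits by subtraction once the blocks are known.

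The simplification comes from the order of decoding. In \cite{zhang,zhang2}, a user first cancels the unwanted message and then solves $N$ equations in $N$ unknown bits. The first step imposes the alignment conditions and the second imposes the rank conditions. The random coefficients must respect both, so they are built from row permutations in a way that depends on the demands and on the placement. Here a user first cancels the entire pad together with all the tails, including the tail it wants, and returns to that tail last. This works for every value of $\Pm_{1:K}$. The pad can then be uniform, which makes privacy immediate. Moreover, the argument never inspects the caches or the demands, so it covers the coded placement (a) and the uncoded placement (b) at once.

The message lengths $2N$ and $2N-1$ are those of \cite{zhang}. The price of a uniform pad is a longer query: $8(N-1)$ and $4(N-1)$ bits per DB at the two corner points, against $4\log_2N$ bits in \cite{zhang}. Query length does not enter the load or Theorem~\ref{thm:main}. In the smallest case, Example~\ref{ex:small}, the two approaches produce the same code.

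\section{Conclusions and Future Directions}
\label{sec:concl}
The CIA trade-off follows from two non-private caching schemes on two-bit messages and one padding argument, and that argument applies to any number of messages and users. It is less efficient when $K$ is large and the base load is small, since DB $N$ sends a masked tail of every message. It would be useful to find an equally simple reduction for that regime. We have not addressed the converse for the middle segment of \eqref{eq:cia}, which \cite{zhang} leaves open for $N\ge4$.

\end{document}
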